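\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Nonlocal operators with internal nonlinearity]{A short proof of existence and uniqueness for nonlocal operators with internal nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of H.~Yu's existence and uniqueness theorem for the Dirichlet problem in $\R$ for nonlocal degenerate elliptic operators with internal nonlinearity. Once the kernel is cut off near the origin, the problem is solved by a contraction on the space of functions vanishing at infinity. A single estimate then gives both the comparison principle and the uniform convergence of these approximations. No barrier is needed, so the assumption that the nonlinearity is concave or the forcing term superlinear can be dropped.
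\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the theory of Caffarelli and Silvestre \cite{CS}, the typical nonlinear nonlocal operator is an inf-sup of linear ones. Yu \cite{Yu} placed the nonlinearity under the integral sign instead, and considered
\begin{equation*}
I[u,x]=\int \frac{F(\delta u(x,y))}{|y|^{n+\sigma}}\,dy,\qquad \delta u(x,y)=u(x+y)+u(x-y)-2u(x),
\end{equation*}
with $1<\sigma<2$. The main theorem of \cite{Yu} is the unique solvability of the Dirichlet problem
\begin{equation}\label{D}
\begin{cases}
I[u,x]=g(x,u-\phi) &\text{in $\R$,}\\
u-\phi\to 0 &\text{at $\infty$.}
\end{cases}
\end{equation}
We give a simpler proof of that theorem. Our standing assumptions are the following, where $L_1,\dots,L_4$ and $\mu$ are positive constants.

\begin{itemize}
\item The nonlinearity $F:\mathbb{R}\to\mathbb{R}$ satisfies
\begin{equation}\label{F}
F(0)=0,\qquad 0\le F(t)-F(s)\le L_1(t-s)\quad\text{for $t\ge s$.}
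\end{equation}
\item The forcing term $g:\R\times\mathbb{R}\to\mathbb{R}$ is continuous, $g(x,0)=0$, and
\begin{equation}\label{g}
|g(x,t)-g(z,t)|\le L_2|x-z|,\qquad g(x,t)-g(x,s)\ge\mu(t-s)\quad\text{for $t\ge s$.}
\end{equation}
\item The datum $\phi:\R\to\mathbb{R}$ is $C^{1,1}$, with
\begin{equation}\label{phi}
|D^2\phi|\le L_3,\qquad \Lip(\phi)\le L_4.
\end{equation}
\end{itemize}

These are the assumptions of \cite{Yu}, except that we do not ask for $F\in C^1$, for $F'>0$, or for the convexity of $\phi$. The continuity of $g$ in $t$ is tacit in \cite{Yu}. It enters both the definition of solution and the existence proof given there, and existence fails without it (Remark \ref{rem}).

The first result is the comparison principle \cite[Theorem 1.1]{Yu}.

\begin{thm}\label{comparison}
If $u$ is a continuous viscosity subsolution of \eqref{D} and $v$ is a continuous viscosity supersolution, then $u\le v$ in $\R$.
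\end{thm}

The second is the main theorem.

\begin{thm}\label{main}
Suppose that $\phi$ is close to a cone at $\infty$ (Definition \ref{cone}), or more generally that
\begin{equation}\label{flat}
\lim_{|x|\to\infty}\delta\phi(x,y)=0\quad\text{for every $y\in\R$.}
\end{equation}
Then \eqref{D} has exactly one viscosity solution.
\end{thm}

This contains \cite[Theorem 1.3]{Yu}, where $\phi$ is close to a cone and, in addition, either $F$ is concave or $g$ is superlinear in $t$. It also answers the question, raised in the introduction of \cite{Yu}, of whether superlinearity can be removed. As a by-product, the H\"older continuity in \cite[Theorem 1.2]{Yu} improves to Lipschitz continuity.

\begin{thm}\label{lip}
The solution in Theorem \ref{main} satisfies $\Lip(u)\le L_4+L_2/\mu$.
\end{thm}

The proof in \cite{Yu}, which draws on Caffarelli--Charro \cite{CCh}, is the only earlier one known to us. It has five stages: comparison by sup- and inf-envelopes, a H\"older estimate, the construction of barriers at infinity, Perron's method for uniformly elliptic $F$, and a compactness argument for degenerate $F$. Concavity and superlinearity are used for the barriers.

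We remove the region $|y|<r$ from the integral and solve for $u-\phi$ by Banach's fixed point theorem, in the space of continuous functions vanishing at infinity. The proof of uniqueness, applied to two different values of $r$, shows that these solutions are Cauchy as $r\to0$. The condition at infinity survives because the convergence is uniform on all of $\R$. Thus envelopes, barriers, Perron's method and equicontinuity estimates are all avoided.

The tools are standard, and our contribution is to combine them in this way for \eqref{D}. Doubling of variables is the usual uniqueness technique for viscosity solutions \cite{CIL}. For its nonlocal form, with the integral split at a small radius, see Jakobsen--Karlsen \cite{JK} and Barles--Imbert \cite{BI}. The error caused by truncating the kernel was estimated for Bellman equations by Jakobsen--Karlsen--La Chioma \cite{JKL}, and Lemma \ref{key} is an estimate of that kind. Felmer--Topp \cite{FT} solve equations with integrable kernels in bounded domains by a contraction, and study the singular limit using barriers and equicontinuity. Del Teso--Endal--Jakobsen--V\'azquez \cite{dTEJV} construct solutions of a nonlinear nonlocal evolution equation by truncation and compactness.

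Section 2 fixes the notation. Section 3 contains the key estimate and the proof of Theorem \ref{comparison}, and Section 4 the proof of Theorem \ref{main}. Theorem \ref{lip}, which is not needed for the other two, is proved in Section 5. We do not revisit the higher regularity results for uniformly elliptic $F$ in \cite[Section 5]{Yu}.

\section{Preliminaries}

Let $C_0$ be the Banach space of continuous functions on $\R$ that vanish at infinity, with the supremum norm $\|\cdot\|$. Write $d\nu=|y|^{-n-\sigma}dy$. The letter $C$ denotes constants depending only on $n,\sigma,\mu$ and $L_1,\dots,L_4$. We use the same notion of solution as \cite{CS} and \cite{Yu}.

\begin{defi}\label{visc}
A function $u\in\phi+C_0$ is a viscosity subsolution of \eqref{D} if, whenever $\eta$ is $C^{1,1}$ in an open set $N\ni x$, with $\eta\ge u$ in $N$ and $\eta(x)=u(x)$, we have
\begin{equation*}
I[\tilde\eta,x]\ge g(x,u(x)-\phi(x)),\qquad\text{where}\quad
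\tilde\eta=\begin{cases}\eta&\text{in $N$,}\\ u&\text{outside $N$.}\end{cases}
\end{equation*}
Reversing both inequalities defines supersolutions. A solution has both properties.
\end{defi}

Replacing $u$, $\phi$, $F(t)$, $g(x,t)$ by $-u$, $-\phi$, $-F(-t)$, $-g(x,-t)$ preserves our assumptions and exchanges subsolutions with supersolutions. This is what `by symmetry' means below.

For $r\ge0$ set
\begin{equation*}
I_r[u,x]=\int_{|y|\ge r}F(\delta u(x,y))\,d\nu,
\end{equation*}
and consider the problem
\begin{equation*}
I_r[u,x]=g(x,u-\phi)\ \text{ in $\R$},\qquad u-\phi\in C_0. \tag{$D_r$}
\end{equation*}
Problem $(D_0)$ is \eqref{D}, understood in the viscosity sense. For $r>0$ we understand solutions, subsolutions ($\ge$) and supersolutions ($\le$) of $(D_r)$ pointwise. This makes sense because, by \eqref{phi} and $1<\sigma<2$,
\begin{equation}\label{dom}
|\delta\phi(x,y)|\le\min\{L_3|y|^2,\,2L_4|y|\}\in L^1(\nu),
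\end{equation}
while $|\delta w|\le4\|w\|$ for $w\in C_0$, and $\nu$ is finite on $\{|y|\ge r\}$. By dominated convergence, the same bounds show that $I_r[\phi+w,x]$ is continuous in $(w,x)\in C_0\times\R$ for each $r>0$.

Finally, let $0\le r\le\rho$ and $A\ge0$. Since $F(A|y|^2)\le L_1A|y|^2$, integration over $r\le|y|<\rho$ gives
\begin{equation}\label{cut}
\delta f(x,y)\le A|y|^2\ \text{ for $|y|<\rho$}\quad\Longrightarrow\quad I_r[f,x]\le I_\rho[f,x]+CA\rho^{2-\sigma},
\end{equation}
for any function $f$ for which the integrals converge.

\section{Comparison principle}

We compare a subsolution and a supersolution whose truncation radii may differ. Put
\begin{equation*}
\omega(t)=L_2t+L_1\int\min\{2L_3|y|^2,\,4L_4t\}\,d\nu.
\end{equation*}
This function is increasing, and $\omega(t)\to0$ as $t\to0$ by dominated convergence.

\begin{lem}\label{key}
Let $\rho>0$ and $r,s\in[0,\rho]$. Let $u$ be a subsolution of $(D_r)$ and $v$ a supersolution of $(D_s)$, with $\|u-\phi\|+\|v-\phi\|\le M$. Then for every $k\ge1$,
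\begin{equation*}
\mu\sup(u-v)\le Ck\rho^{2-\sigma}+\omega\big(\sqrt{M/k}\big).
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $m=\sup(u-v)>0$. Let $U=u-\phi$, $V=v-\phi$ and
\begin{equation*}
\Psi(x,z)=U(x)-V(z)-k|x-z|^2.
\end{equation*}
Then $\sup\Psi\ge m$. On the set $\{\Psi\ge m/2\}$ we have $|x-z|\le\sqrt{M/k}$, and since $U,V\in C_0$ this set is compact. So $\Psi$ has a maximum point $(x,z)$, and there
\begin{equation*}
U(x)-V(z)\ge m,\qquad |x-z|\le\sqrt{M/k}.
\end{equation*}

First move both variables. Adding the two inequalities $\Psi(x\pm y,z\pm y)\le\Psi(x,z)$ gives $\delta U(x,y)\le\delta V(z,y)$. Hence, by \eqref{phi},
\begin{equation}\label{both}
\delta u(x,y)-\delta v(z,y)\le\delta\phi(x,y)-\delta\phi(z,y)\le\min\{2L_3|y|^2,\,4L_4|x-z|\}.
\end{equation}

Next move only the first variable. For a suitable constant $c$, the function $\eta=\phi+k|\cdot-z|^2+c$ lies above $u$ and equals it at $x$. Thus $\delta u(x,y)\le\delta\eta(x,y)\le(L_3+2k)|y|^2$. If $r>0$, apply \eqref{cut} to $u$. If $r=0$, apply it to the function $\tilde\eta$ of Definition \ref{visc} with $N=B_\rho(x)$, for which $I_\rho[\tilde\eta,x]=I_\rho[u,x]$. In either case we obtain the first of the inequalities
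\begin{equation}\label{one}
g(x,U(x))\le I_\rho[u,x]+Ck\rho^{2-\sigma},\qquad g(z,V(z))\ge I_\rho[v,z]-Ck\rho^{2-\sigma},
\end{equation}
and the second follows by symmetry. Using in turn \eqref{g}, \eqref{one}, and \eqref{both} with \eqref{F}, we conclude that
\begin{align*}
\mu m&\le g(x,U(x))-g(z,V(z))+L_2|x-z|\\
&\le Ck\rho^{2-\sigma}+I_\rho[u,x]-I_\rho[v,z]+L_2|x-z|\\
&\le Ck\rho^{2-\sigma}+\omega(|x-z|).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Take $r=s=0$ in Lemma \ref{key}. Let $\rho\to0$, and then $k\to\infty$.
\end{proof}

\section{Existence of viscosity solutions}

We first recall the condition at infinity used in \cite{CCh} and \cite{Yu}.

\begin{defi}\label{cone}
The datum $\phi$ is close to a cone at $\infty$ if $\phi=\Gamma+\psi$ outside a ball, where $\Gamma$ is positively homogeneous of degree one and $|D^j\psi(x)|=O(|x|^{-j-\epsilon})$ for $j=0,1,2$ and some $\epsilon\in(0,n)$.
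\end{defi}

This implies \eqref{flat}. Indeed, $\Gamma=\phi-\psi$ is $C^{1,1}$ on a large annulus, so $|D^2\Gamma(x)|=O(1/|x|)$ by homogeneity, and therefore $D^2\phi\to0$ at infinity. From now on we assume only \eqref{flat}.

\begin{prop}\label{trunc}
For every $r>0$, problem $(D_r)$ has a solution $u_r$ with $\|u_r-\phi\|\le C$.
\end{prop}

\begin{proof}
Let $\lambda=2L_1\nu(\{|y|\ge r\})$. In terms of $w=u-\phi\in C_0$, the equation reads
\begin{equation*}
g(x,w(x))+\lambda w(x)=Qw(x),\qquad\text{where}\quad Qw(x)=I_r[\phi+w,x]+\lambda w(x).
\end{equation*}
By \eqref{flat}, $\delta(\phi+w)(x,y)\to0$ as $|x|\to\infty$ for each $y$. So $Q$ maps $C_0$ to itself, by dominated convergence. For $w,w'\in C_0$ and $d=w-w'$ we have
\begin{equation*}
Qw(x)-Qw'(x)=\int_{|y|\ge r}\big(a\,d(x+y)+a\,d(x-y)+2(L_1-a)\,d(x)\big)\,d\nu,
\end{equation*}
where $a=a(x,y)\in[0,L_1]$ is a difference quotient of $F$. The three weights are nonnegative and add up to $2L_1$, so $\|Qw-Qw'\|\le\lambda\|w-w'\|$.

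The map $t\mapsto g(x,t)+\lambda t$ is an increasing bijection of $\mathbb{R}$. By \eqref{g}, its inverse $h(x,\cdot)$ satisfies
\begin{equation*}
h(x,0)=0,\qquad(\lambda+\mu)\,|h(x,p)-h(z,q)|\le|p-q|+L_2|x-z|.
\end{equation*}
Hence $w\mapsto h(\cdot,Qw(\cdot))$ is a contraction of $C_0$, with constant $\lambda/(\lambda+\mu)$. If $w$ is its fixed point, then $u_r=\phi+w$ solves $(D_r)$.

If $w$ has a positive maximum at $x$, then $\delta w(x,\cdot)\le0$, and by \eqref{dom}
\begin{equation*}
\mu w(x)\le g(x,w(x))=I_r[\phi+w,x]\le I_r[\phi,x]\le C.
\end{equation*}
A negative minimum is bounded by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{comparison} there is at most one solution. Lemma \ref{key}, applied to $u_r$ and $u_s$ in both orders with $\rho=\max\{r,s\}$, gives
\begin{equation*}
\limsup_{r,s\to0}\,\mu\|u_r-u_s\|\le\omega\big(\sqrt{C/k}\big)\quad\text{for every $k\ge1$.}
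\end{equation*}
So $u_r-\phi$ is Cauchy in $C_0$ as $r\to0$, and $u_r$ converges uniformly to some $u\in\phi+C_0$. By symmetry, it remains only to check that $u$ is a subsolution.

Let $x$, $N$ and $\eta$ be as in Definition \ref{visc}. Choose $R>0$ with $\overline B_{2R}(x)\subset N$, and let $x_r$ maximize $u_r-\eta-|\cdot-x|^2$ over this ball. Comparing the values at $x_r$ and $x$ gives $|x_r-x|^2\le2\|u_r-u\|\to0$. So for small $r$, maximality yields
\begin{equation*}
\delta u_r(x_r,y)\le\delta\eta(x_r,y)+2|y|^2\le A|y|^2\quad\text{for $|y|<R$,}
\end{equation*}
with $A$ independent of $r$. Fix $\rho\in(0,R)$. By $(D_r)$ and \eqref{cut}, for small $r$,
\begin{equation*}
g(x_r,u_r(x_r)-\phi(x_r))\le I_\rho[u_r,x_r]+CA\rho^{2-\sigma}.
\end{equation*}
Let $r\to0$. Since $g$ and $I_\rho$ are continuous, and $\delta u(x,\cdot)\le\delta\tilde\eta(x,\cdot)$, we get
\begin{equation*}
g(x,u(x)-\phi(x))\le I_\rho[u,x]+CA\rho^{2-\sigma}\le I_\rho[\tilde\eta,x]+CA\rho^{2-\sigma}.
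\end{equation*}
As $\rho\to0$ the right-hand side tends to $I[\tilde\eta,x]$, because $\tilde\eta$ is $C^{1,1}$ near $x$.
\end{proof}

\begin{rem}\label{rem}
Neither the continuity of $g$ nor \eqref{flat} can simply be omitted. In both examples below $F(t)=t$ and $I[\phi,\cdot]>0$, so $\phi$ itself is not a solution.

First take $\phi=\sqrt{1+|x|^2}$ and $g=t+K\operatorname{sgn}t$, with $K>\sup I[\phi,\cdot]$. Testing a solution $u$ with $\phi+\text{const}$ on $N=\R$ rules out a positive maximum and a negative minimum of $u-\phi$. This forces $u=\phi$.

Next take $n\ge2$, $\phi=\sqrt{1+x_1^2}$ and $g=t$. By Theorem \ref{comparison}, a solution $u$ is invariant under translations in $x_2$. Since $u-\phi\in C_0$, this again forces $u=\phi$.
\end{rem}

\section{Regularity of the solution}

As in \cite{CCh} and \cite{Yu}, we compare a solution with its translates. For the truncated problem this can be done pointwise.

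\begin{proof}[Proof of Theorem \ref{lip}]
It is enough to prove the bound for each $u_r=\phi+w$. Fix $e\in\R$, and suppose that $m=\sup\,(u_r(\cdot+e)-u_r)$ exceeds $L_4|e|$. Since $w\in C_0$ and $\Lip(\phi)\le L_4$, the supremum is attained at some point $x$. There $\delta u_r(x+e,\cdot)\le\delta u_r(x,\cdot)$, so $(D_r)$ gives
\begin{equation*}
g(x+e,w(x+e))\le g(x,w(x)).
\end{equation*}
On the other hand $w(x+e)-w(x)\ge m-L_4|e|>0$. By \eqref{g}, $\mu(m-L_4|e|)\le L_2|e|$. Hence $m\le(L_4+L_2/\mu)|e|$ in all cases.
\end{proof}

\end{document}
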